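\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\FF}{\mathbf F}
\newcommand{\Cost}{\mathit{Cost}}
\newcommand{\Opt}{\mathit{OptCost}}
\newcommand{\val}{\mathit{val}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\qi}{q_{\mathit{init}}}
\newcommand{\qf}{q_{\mathit{fin}}}
\newcommand{\www}{\omega^{\omega^\omega}}

\begin{document}
\title[Optimal Costs in Priced Timed Petri Nets]{The Exact Complexity of Optimal Costs\\ in Priced Timed Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a priced timed Petri net, tokens have real-valued ages, and a computation pays for firing transitions and for storing tokens. Abdulla and Mayr proved that, for non-negative prices, the infimum cost of reaching a control-state can be computed. They gave no upper bound on the complexity.

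We show that the threshold problem is $\FF_{\www}$-complete, and that the infimum can be computed within the same bound. We also determine the complexity for every fixed value of a dimension $d$, which depends only on the places that store tokens for free. The threshold problem is Ackermann-complete for $d=0$, and $\FF_{\omega^{\omega^d+1}}$-complete for each $d\ge1$.

Finally, negative prices, which make the general problem undecidable, can be handled under a deadline. The infimum is then computable for arbitrary integer prices, and the threshold problem is Ackermann-complete.
\end{abstract}
\maketitle

\section{Introduction}

Timed Petri nets model real-time systems with an unbounded number of components. Each token has a real-valued age, and arcs restrict the ages of the tokens that they handle. Reachability of a marking is undecidable for these nets \cite{VFC}, whereas reachability of a control-state is decidable \cite{AN}. Haddad, Schmitz and Schnoebelen \cite{HSS} showed that the latter problem is complete for the fast-growing class $\FF_{\www}$.

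A separate line of work adds prices to timed automata \cite{ATP,BFH}. There the optimal reachability problem is PSPACE-complete \cite{BBBR}, so prices do not raise the complexity of reachability.

Abdulla and Mayr combined the two models into \emph{priced timed Petri nets} (PTPN), first in discrete time \cite{AM09} and then in dense time \cite{AM}. The main theorem of \cite{AM} says that the optimal cost of reaching a control-state is computable when no price is negative. That paper also notes that the problem inherits the lower bound of \cite{HSS}, and proves it undecidable when negative prices are admitted. The upper bound of \cite{HSS} does not transfer. It rests on monotonicity, which fails once extra tokens cost money. To our knowledge, no upper bound for PTPN has been published.

\medskip\noindent\textbf{Our contribution.}
We determine the complexity of the problem. Call a place a \emph{pool} if its storage cost is zero and it is not merely a clock in the sense of timed automata. The \emph{dimension} of a net is the sum, over its pools, of the largest time constant used with each pool (counted as at least $1$). The question whether the optimal cost is at most a given number is complete for the following classes.
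\[
\begin{array}{ll}
\text{non-negative costs} & \FF_{\www}\\[2pt]
\text{non-negative costs, fixed dimension } d\ge1\qquad & \FF_{\omega^{\omega^d+1}}\\[2pt]
\text{non-negative costs, dimension } 0 & \FF_\omega\\[2pt]
\text{arbitrary integer costs, with a deadline} & \FF_\omega
\end{array}
\]
The first bound also suffices for computing the optimal cost. The second is independent of the numbers of clocks and of places with positive cost. Its lower bound uses no prices, so it also refines the result of \cite{HSS} for ordinary timed Petri nets. The last line removes the sign hypothesis of \cite{AM} when time is bounded.

\medskip\noindent\textbf{Outline of the techniques.}
Section~\ref{sec:def} gives the definitions. Sections~\ref{sec:generic} and~\ref{sec:rounds} show that storage may be charged at integer dates only, and cut computations at these dates into \emph{rounds}. This is a form of the corner-point abstraction of \cite{BBBR,AM}, obtained here by averaging over digitizations \cite{HMP}. Section~\ref{sec:bad} bounds bad sequences by the method of \cite{SS,HSS}.

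Section~\ref{sec:main} proves the main theorem. The ordering used for the upper bound, and the saturation in the style of Valk and Jantzen \cite{VJ}, come from \cite{AM}. So does the idea of reducing to nets with one zero test. Section~\ref{sec:aut} gives a new reduction of this kind, which captures a whole round exactly. The Ackermannian bounds of Guttenberg, Czerwi\'nski and Lasota \cite{GCL} then control the saturation.

Sections~\ref{sec:queue} and~\ref{sec:count} prove the lower bound in fixed dimension. We adapt the cumulative encoding of ordinals from \cite{HSS} (see also \cite{KS}). That encoding has a separator symbol, for which dimension $d$ leaves no room. Our separator is therefore the zero vector, into which other letters can decay. We also avoid computing a function and its exact inverse. Instead we repeat a simulation more often than losses can occur, an idea from the study of termination in lossy counter machines \cite{Mayr,Schn}. Section~\ref{sec:neg} treats negative costs by simulating all rounds in parallel.

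\section{Priced Timed Petri Nets}\label{sec:def}

\subsection{Preliminaries}
Vectors and tuples are ordered componentwise. Words over an ordered alphabet are ordered by embedding: a smaller word is obtained by deleting and decreasing letters. A sequence $y_0,y_1,\dots$ is \emph{bad} if $y_i\not\le y_j$ whenever $i<j$.

Ordinals are below $\varepsilon_0$. The \emph{norm} $\|\alpha\|$ is the largest coefficient occurring anywhere in the hereditary Cantor normal form of $\alpha$. Fundamental sequences are given by $(\alpha+\omega^{\beta+1})(x)=\alpha+\omega^\beta(x+1)$ and, for limits $\lambda$, by $(\alpha+\omega^\lambda)(x)=\alpha+\omega^{\lambda(x)}$. The Hardy and fast-growing functions are
\[
H^0(x)=x,\quad H^{\alpha+1}(x)=H^\alpha(x+1),\quad H^\lambda(x)=H^{\lambda(x)}(x),\quad F_\alpha=H^{\omega^\alpha}.
\]
We use three standard properties \cite{S14,S16}.
\begin{itemize}
\item[(H1)] $H^\alpha$ is monotone and $H^\alpha(x)\ge x$. If no term of $\alpha$ is absorbed in $\alpha+\beta$, then $H^{\alpha+\beta}=H^\alpha\circ H^\beta$.
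\item[(H2)] If $\beta\le\alpha$ and $\|\beta\|\le x$, then $H^\beta(x)\le H^\alpha(x)$.
\item[(H3)] If $\alpha>0$ and $\|\alpha\|\le x$, then $H^\alpha(x)=H^\beta(x+1)$ for some $\beta<\alpha$ with $\|\beta\|\le x$.
\end{itemize}

For $\alpha\ge2$, the class $\mathscr F_\alpha$ consists of the functions computable in time bounded by a finite iterate of $F_\alpha$. The class $\FF_\alpha$ consists of the problems decidable in time $F_\alpha(g(n))$ for some $g\in\bigcup_{\beta<\alpha}\mathscr F_\beta$, and hardness refers to reductions in this union. For $\alpha\ge3$ the following facts are in \cite{S16}. The function $F_\alpha$ can be computed in time elementary in its value. An elementary overhead does not lead out of $\FF_\alpha$. The halting problem for deterministic counter machines $M$ whose counters always sum to at most $F_\alpha(|M|)$ is $\FF_\alpha$-complete.

We call the functions in $\mathscr F_\omega$ \emph{Ackermannian}. They include the elementary functions and are closed under composition, and each of them is eventually smaller than $F_{\omega+1}$. When such a function $g$ serves as a bound, we take it to be increasing with $g(x)>x$. We write $g^i$ for its $i$-th iterate.

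\subsection{Nets, Computations and Costs}
A PTPN is a tuple $(Q,P,T,\Cost)$ with finite sets of control-states, places and transitions. A transition has a source state, a target state, and finite multisets of input, read and output arcs. An arc is a pair $(p,I)$ of a place and an interval $I\subseteq[0,\infty)$, whose endpoints lie in $\N\cup\{\infty\}$ and may be open or closed. The function $\Cost$ maps $P\cup T$ to $\N$, or to $\mathbb Z$ where we say so.

Two distinct states $\qi$ and $\qf$ are given. By adding fresh states if necessary, we assume that no transition enters $\qi$ or leaves $\qf$. We describe computations by following individual tokens. A \emph{computation} consists of
\begin{itemize}
\item transitions $t_1,\dots,t_n$ that form a path from $\qi$ to $\qf$, with real firing dates $\tau_1\le\dots\le\tau_n$;
\item a finite set of tokens, each with a place and a real \emph{origin} $o$, so that its age at date $\tau$ is $\tau-o$;
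\item for every firing, an assignment of distinct tokens to its arcs, where the token assigned to $(p,I)$ has place $p$ and current age in $I$.
\end{itemize}
Each token is created by exactly one output arc. At later firings it may be assigned to read arcs, and finally to at most one input arc, which consumes it. The \emph{life} of a token $a$ is the interval $[b_a,e_a]$ from its creation to its consumption, or to $\tau_n$ if it is never consumed. Writing $p_a$ for its place, we define the cost of the computation as
\begin{equation}\label{eq:cost}
\sum_{i=1}^n\Cost(t_i)+\sum_a\Cost(p_a)\,(e_a-b_a).
\end{equation}
This is the semantics of \cite{AM} from the empty marking, with the storage costs summed by token instead of by delay.

\subsection{The Cost Problems}
Let $\Opt$ be the infimum of the costs of all computations, with $\inf\emptyset=\infty$. The \emph{Cost-Threshold} problem asks whether $\Opt\le v$ for a given integer $v$. Numbers in the input are in binary. Throughout, $s$ denotes the size of the net with its numbers written in unary, which is at most exponential in the input size.

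\begin{defi}
A place is a \emph{clock} if no transition, except those leaving $\qi$, creates more tokens in it than it consumes there. A \emph{pool} is a place of cost zero that is not a clock. Let $c_p$ be the largest finite endpoint on the arcs of $p$ (zero if there is none). The \emph{dimension} of the net is $\sum_{p\text{ a pool}}\max(c_p,1)$.
\end{defi}

The clocks together never hold more than $s$ tokens, and the dimension is at most $s$.

\subsection{An Example}
Take one place of cost $2$. A first transition, of cost $1$, creates a token of age $0$. A second, of cost $0$, consumes it at an age in $(1,3)$ and enters $\qf$. Firing them at dates $0.2$ and $1.7$ costs $4$. Here $\Opt=3$, and no computation attains this value.

\section{Computations in Generic Form}\label{sec:generic}

A computation is \emph{generic} if none of its dates and origins is an integer. Its \emph{rounded cost} is \eqref{eq:cost} with $e_a-b_a$ replaced by $\lfloor e_a\rfloor-\lfloor b_a\rfloor$. Thus a token pays once for each integer date in its life. The computation in the example has rounded cost $3$.

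\begin{lem}\label{lem:generic}
For arbitrary integer costs, $\Opt$ is the infimum of the rounded costs of the generic computations.
\end{lem}
\begin{proof}
Add $u\in(0,1)$ to all dates and origins of a computation. The result is a computation, and it is generic for all but finitely many $u$. Since $\int_0^1\lfloor x+u\rfloor\,du=x$, its rounded cost averages to the original cost. So some generic translate has rounded cost at most the original cost.

Conversely, take a generic computation and $0<\epsilon<1$. Apply $\rho(x)=\lfloor x\rfloor+\epsilon(x-\lfloor x\rfloor)$ to all dates and origins. The map $\rho$ is strictly increasing and satisfies $\rho(x+1)=\rho(x)+1$. Hence $\rho(\tau)-\rho(o)$ compares with every integer in the same way as $\tau-o$, and the result is a computation. As $\epsilon\to0$, its cost tends to the rounded cost of the given one.
\end{proof}

\section{Rounds and Chains}\label{sec:rounds}

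A round describes what a generic computation does between two consecutive integers.

\begin{defi}
A \emph{round} is defined like a computation, with these changes.
\begin{itemize}
\item Its path, which may be empty, leads from any state $q\ne\qf$ to any state $q'$. Its dates lie in $(0,1)$.
\item Some tokens, called \emph{old}, are present from the start instead of being created. Tokens that are not consumed are called \emph{surviving}.
\item A token in $p$ has origin $\phi-k$, where $\phi\in(0,1)$ is its \emph{phase} and $k\in\{0,\dots,c_p+1\}$ is its \emph{level}. Old tokens have $k\ge1$.
\end{itemize}
The \emph{cost} of the round is the sum of its firing costs and of $\Cost(p_a)$ over its old tokens $a$. Its \emph{length} is one plus the number of firings.
\end{defi}

A token has age $k+\tau-\phi$ at date $\tau$. The intervals containing this age are determined by $k$ and the sign of $\tau-\phi$. So we may \emph{retime} a round, by applying an increasing bijection of $(0,1)$ to its dates and phases, without changing its cost or length. A token of level $c_p+1$ is older than $c_p$ throughout the round, and its phase is irrelevant.

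An \emph{item} is a triple $(p,k,\phi)$ with $1\le k\le c_p$ and $\phi\in(0,1)$, or a pair $(p,\infty)$, which we call \emph{expired}. For $k>c_p$ we read $(p,k,\phi)$ as $(p,\infty)$. A \emph{snapshot} is a state together with a finite multiset of items, which must be empty if the state is $\qf$.

The \emph{source} of a round consists of $q$ and the items $(p,k,\phi)$ of its old tokens. Its \emph{target} consists of $q'$ and, unless $q'=\qf$, the items $(p,k+1,\phi)$ of its surviving tokens. A \emph{chain} is a sequence of rounds from $(\qi,\emptyset)$ to $(\qf,\emptyset)$ in which each target is the next source. Costs and lengths add up along a chain.

\begin{thm}\label{thm:chain}
For arbitrary integer costs, the costs of the chains are exactly the rounded costs of the generic computations. Hence their infimum is $\Opt$.
\end{thm}
\begin{proof}
Take a generic computation. For $\lfloor\tau_1\rfloor\le r\le\lfloor\tau_n\rfloor$, form a round from the firings in $(r,r+1)$, shifted by $-r$, and the tokens whose life meets this interval. A token with origin $o$ gets phase $o-\lfloor o\rfloor$ and level $\min(r-\lfloor o\rfloor,c_p+1)$. As $o$ is at most the date of creation, the level is non-negative, and it is positive for old tokens. The age in the round equals the true age, or both exceed $c_p$. These rounds form a chain.

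Conversely, take a chain and shift its $r$-th round by $r$. Identify the surviving tokens of each round bijectively with the old tokens of the next, respecting items. Give each resulting token the origin that it has in the round of its creation. Again its true age and its age in a round are equal, or both exceed $c_p$. So we obtain a generic computation.

In both directions the last round contains the last firing. Therefore a token $a$ is old in exactly $\lfloor e_a\rfloor-\lfloor b_a\rfloor$ rounds, and the costs agree.
\end{proof}

The example gives two rounds, of costs $1$ and $2$. Its token has phase $0.2$, with level $0$ in the first round and level $1$ in the second.

\section{Bounding Bad Sequences}\label{sec:bad}

We need length bounds like those of \cite{SS,HSS}, for Ackermannian control and with the exact ordinal. We include the proofs for completeness.

\begin{lem}\label{lem:ord}
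For every Ackermannian $g$ there is an Ackermannian $h$ with the following property. If $\lambda\ge\omega^2$ and $\omega^\lambda=\alpha_0>\dots>\alpha_r$ with $\|\alpha_i\|\le g^i(n)$, then $g^r(n)\le F_\lambda(h(n))$.
\end{lem}
\begin{proof}
Choose $k$ such that $F_{\omega+1}(x)>g(x)$ for $x\ge k$. Put $x_0=h(n)=g(n)+k+1$ and $x_{i+1}=F_{\omega+1}(x_i)$. Then $x_i>g^{i+1}(n)$. With $\nu=\omega^{\omega+1}$ we have $\|\nu(\alpha_{i+1}+1)\|\le\|\alpha_{i+1}\|+1\le x_i$. By (H1) and (H2),
\[
H^{\nu\alpha_{i+1}}(x_{i+1})=H^{\nu(\alpha_{i+1}+1)}(x_i)\le H^{\nu\alpha_i}(x_i).
\]
Since $\nu\alpha_0=\alpha_0$, we get $g^r(n)\le x_r\le H^{\alpha_0}(x_0)$.
\end{proof}

The norm $\|y\|$ of a vector, word or tuple $y$ is the largest entry or word length occurring in it.

\begin{lem}\label{lem:bad}
For every Ackermannian $g$ there is an Ackermannian $h$ with the following property. If $1\le d,R\le n$ and $y_0,\dots,y_{r-1}$ is a bad sequence in $((\N^d)^*)^R$ with $\|y_i\|\le g^i(n)$, then $g^r(n)\le F_{\omega^{\omega^d}\cdot R}(h(n))$.
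\end{lem}
\begin{proof}
Write $A/a=\{a'\in A: a\not\le a'\}$. Write $A\hookrightarrow A'$ if some map $f:A\to A'$ does not increase norms and satisfies $f(a)\le f(a')\Rightarrow a\le a'$. Such maps preserve bad sequences. Below, sums of ordered sets are disjoint unions, and $\oplus$ is the natural sum of ordinals.

An \emph{alphabet} is a finite sum $X=\sum_i\N^{e_i}$, of rank $\rk(X)=\bigoplus_i\omega^{e_i}$. A vector that is not above $a\in\N^e$ is smaller than $a$ in some coordinate. Recording that coordinate and its value maps $\N^e/a$ into $a_1+\dots+a_e$ copies of $\N^{e-1}$. Thus, for every $a\in X$, we have $X/a\hookrightarrow X_a$ for an alphabet $X_a$ of smaller rank.

A \emph{space} is a finite sum of finite products $Y=\sum_i\prod_jX_{ij}^*$, of rank
\[
\rk(Y)=\bigoplus\nolimits_i\omega^{\bigoplus_j\omega^{\rk(X_{ij})}}.
\]
Greedy matching of a word against $a_1\cdots a_l$ gives
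\[
X^*/a_1\cdots a_l\;\hookrightarrow\;\sum_{i=1}^l X_{a_1}^*\times X\times X_{a_2}^*\times\dots\times X\times X_{a_i}^*.
\]
Write each unstarred $X$ as a sum of powers of $\N\cong(\N^0)^*$, and distribute. Every starred alphabet in the result has smaller rank than $X$, since a factor $\N$ occurs only if $\rk(X)\ge\omega$. A tuple that is not above $y$ fails in some component. Hence $Y/y\hookrightarrow Y'$, where $Y'$ arises from $Y$ by replacing the summand containing $y$ with finitely many summands of smaller rank. So $\rk(Y')<\rk(Y)$. The size of the expression $Y'$ is elementary in $\|y\|$ and the size of the expression $Y$.

Iterating along the bad sequence gives $r+1$ spaces of decreasing ranks, the first rank being $\omega^{\omega^{\omega^d}\cdot R}$. The norm of a rank is at most the size of its expression. For a fixed elementary $E$ and $\hat g(x)=E(2x)+g(x)$, the $i$-th size is at most $\hat g^i(\hat g(n))$. Now apply Lemma~\ref{lem:ord} to $\hat g$.
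\end{proof}

\section{The Main Result}\label{sec:main}

\begin{thm}\label{thm:main}
Consider PTPN with non-negative costs.
\begin{enumerate}
\item Cost-Threshold is $\FF_{\www}$-complete, already for nets with one pool. The value $\Opt$ can be computed in time elementary in $F_{\www}(s+O(1))$.
\item For every fixed $d\ge1$, Cost-Threshold for nets of dimension at most $d$ is $\FF_{\omega^{\omega^d+1}}$-complete.
\item For nets of dimension $0$, Cost-Threshold is $\FF_\omega$-complete.
\end{enumerate}
\end{thm}

The proof uses Lemmas~\ref{lem:hard} and~\ref{lem:small} and Theorem~\ref{thm:deadline}, which are proved in later sections.

\subsection{The Lower Bound}\label{sec:lower}
Let $G_d(n)=F_{\omega^{\omega^d}\cdot n}(n)$.

\begin{lem}\label{lem:hard}
Let $n\ge d\ge1$, and let $M$ be a deterministic counter machine whose counters always sum to at most $G_d(n)$. From $d$, $n$ and $M$ one can construct, in Ackermannian time, a net with zero costs, one pool and dimension $d$ that has a computation iff $M$ halts.
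\end{lem}

By (H1) and (H2), $F_{\omega^{\omega^d+1}}(k)\le G_d(k+d)$ and $F_{\www}(k)\le G_{k+1}(k+1)$. So the lemma gives hardness in (1) and (2), with threshold $0$.

For (3) we simplify a reduction from \cite{AM}. It is $\FF_\omega$-hard to decide whether a Petri net with states can go from its initial to its final state, starting and ending with the empty marking \cite{CO,Ler}. Label all its arcs with $[0,\infty)$. Append two transitions, which create a token of age $0$ in a new place and consume it at age $1$. Let all places cost $1$ and all transitions cost $0$. A computation then costs at least one plus the number of tokens left over, with equality if all firings but the last are simultaneous. Hence $\Opt\le1$ iff the instance is positive.

\subsection{The Upper Bound}
Fix a net and $v\in\N$, and put $B=v+s$. In a chain of cost at most $v$, every source has at most $B$ items outside the pools. Indeed, at most $s$ of its items belong to clocks, and each of the remaining non-pool items costs at least $1$.

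\begin{defi}
A \emph{position} is a triple $\gamma=(\sigma,y,z)$ of a snapshot and two budgets $y,z\in\N$. Its size $|\gamma|$ is $y+z$ plus the number of items. There is a \emph{step} $(\sigma,y,z)\to(\sigma',y',z')$ if $\sigma$ has at most $B$ items outside the pools, and some round from $\sigma$ to $\sigma'$ has cost $y-y'$ and length $z-z'$.

We write $(\sigma,y,z)\preceq(\sigma',y',z')$ if $y\le y'$, $z\le z'$, and $\sigma'$ is obtained from $\sigma$ by retiming and then adding items in pools.
\end{defi}

The relation $\preceq$ is a quasi-order, and steps are monotone: if $\gamma\to\delta$ and $\gamma\preceq\gamma'$, then $\gamma'\to\delta'$ for some $\delta'\succeq\delta$. To see this, retime the round and add one idle old token for each extra item. These tokens cost nothing.

\begin{lem}\label{lem:small}
There is an Ackermannian $g$, independent of the net, with the following property. Let $U$ be the upward closure of positions $\gamma_0,\dots,\gamma_i$, and let $n_i=B+\sum_{j\le i}(|\gamma_j|+1)$. If some position outside $U$ has a step into $U$, then there is such a position of size at most $g(n_i)$.
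\end{lem}

\begin{thm}\label{thm:short}
There is an Ackermannian $h$ with the following property. If $d\ge1$ and a net of dimension at most $d$ has a chain of cost $y\le v$, then it has a chain of cost at most $y$ and length at most $F_{\omega^{\omega^d+1}}(h(s+v+d))$.
\end{thm}
\begin{proof}
Start with $\gamma_0=((\qf,\emptyset),0,0)$, and let $U_i$ be the upward closure of $\gamma_0,\dots,\gamma_i$. As long as some position outside $U_i$ has a step into $U_i$, let $\gamma_{i+1}$ be such a position of least size. The sequence is bad, and each member has at most $B$ items outside the pools. By Lemma~\ref{lem:small}, $n_{i+1}\le g(n_i)$ for a fixed Ackermannian $g$.

We encode these positions as tuples of words. Let $\phi_1<\dots<\phi_m$, with $m\le B$, be the phases of the non-pool items of a position. Its \emph{frame} records the state, the expired non-pool items, and for each $i\le m$ the multiset of pairs $(p,k)$ of the non-pool items of phase $\phi_i$. Number the possible frames $0,\dots,\Gamma$, where $\Gamma$ is elementary in $B$.

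The pool items of any one phase form a vector in $\N^d$, with a coordinate for each pair $(p,k)$. The encoding has the following components.
\begin{itemize}
\item For each $\phi_i$, the one-letter word holding its vector.
\item For each of the $m+1$ gaps around the $\phi_i$, the word of the non-zero vectors in that gap, by increasing phase.
\item Enough empty words to bring the count so far to $2B+1$.
\item The frame number $j$, the number $\Gamma-j$, both budgets, and the number of expired items in each pool. A number $l$ is written as a word of $l$ zero vectors.
\end{itemize}
The number of components is a fixed $R\le2B+5+s$.

Suppose that the encoding of $\gamma$ is below that of $\gamma'$. Then the frames are equal. The embeddings in the gaps give an increasing map from the phases of $\gamma$ to those of $\gamma'$, which sends each $\phi_i$ to its counterpart. This map extends to an increasing bijection of $(0,1)$, which shows $\gamma\preceq\gamma'$. So the encodings of $\gamma_0,\gamma_1,\dots$ form a bad sequence.

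With $n=\Gamma+n_0+R+d$, the $i$-th encoding has norm at most $\max(\Gamma,n_i)\le g^i(n)$. By Lemma~\ref{lem:bad} and (H2), the sequence ends at some $\gamma_r$, and all sizes are at most $L=F_{\omega^{\omega^d+1}}(h(s+v+d))$ for a fixed Ackermannian $h$.

The set $U_r$ contains all positions with state $\qf$ and is closed under predecessors. By monotonicity and induction on $i$, every position in $U_i$ can reach state $\qf$. Now take a chain of cost $y\le v$ and length $z$. It shows that $((\qi,\emptyset),y,z)\in U_r$. So some $\gamma_i$ has the form $((\qi,\emptyset),y',z')$ with $y'\le y$. The steps from $\gamma_i$ to $\qf$ form a chain of cost at most $y'$ and length at most $z'\le L$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Chains have costs in $\N$. So by Theorem~\ref{thm:chain}, a finite $\Opt$ is the cost of some chain. Up to a common retiming of their rounds, the chains of length at most $L$ can be enumerated in time elementary in $s+L$. Together with Theorem~\ref{thm:short}, this proves (2).

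For (1), take $d=s$, $\lambda=\omega^{\omega^s+1}$ and $\Phi=F_\lambda$, and suppose that a chain exists. Apply Theorem~\ref{thm:short} with all costs set to zero. It gives a chain of length at most $L_1=\Phi(h(2s))$. Each of its rounds has at most $sL_1$ old tokens, so its true cost is at most $v=2s^2L_1^2$. Now apply the theorem to the true costs and this $v$. It gives an optimal chain of length at most $L_2=\Phi(h(2s+v))$. Although $v$ is huge, it does not affect the ordinal.

We have $L_2\le\Phi(g(\Phi(g(s))))$ for a fixed Ackermannian $g$. Choose a constant $k\ge4$ beyond which $g\le F_{\omega+1}$. By (H2), also $g\le\Phi$ beyond $k$. Hence
\[
L_2\le\Phi^4(s+k)=H^{\omega^\lambda\cdot4}(s+k)\le F_{\www}(s+k).
\]
Enumerating the chains up to this length computes $\Opt$.

For (3), take a chain of cost at most $v$ with the fewest rounds. There are no pools, so each source has at most $B$ items. The number of such snapshots up to retiming is at most some $D$ that is elementary in $B$. If two sources agreed up to retiming, we could delete the rounds between them and retime the rest. So the chain has at most $D$ rounds. The computations obtained from it in Theorem~\ref{thm:chain} and Lemma~\ref{lem:generic} last at most $D$ time units. Imposing the deadline $D$ therefore does not change the answer, and Theorem~\ref{thm:deadline} applies.
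\end{proof}

\section{Encoding Rounds by Counter Automata}\label{sec:aut}

A \emph{counter automaton} is a finite automaton with counters over $\N$, which are initially zero. A move reads at most one letter. It either adds an integer vector to the counters, provided that they stay non-negative, or performs \emph{the test}, which checks that all counters in one fixed set are zero. Some counters may be declared outputs. A run accepts if it ends in a final state with all other counters zero. These automata are a special case of vector addition systems with nested zero tests. We use the reachability and approximation results for such systems in the following form.

\begin{thm}[Guttenberg, Czerwi\'nski, Lasota \cite{GCL}]\label{thm:gcl}
Let $X$ be the set of output vectors of the accepting runs of a counter automaton of size $n$. Emptiness of $X$ is in $\FF_\omega$. Moreover, for some Ackermannian $A$, one can compute in time $A(n)$ finitely many pairs $(b,\Pi)$, each consisting of a vector and a finite set of vectors, such that:
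\begin{enumerate}
\item $X$ is contained in the union of the linear sets with base $b$ and periods $\Pi$;
\item for each pair, if $w$ is a combination of all vectors of $\Pi$ with positive integer coefficients, then $b+iw\in X$ for all $i\ge A(n+\|w\|)$.
\end{enumerate}
\end{thm}

Let one output count the letters read, and take for $w$ the sum of $\Pi$. It follows that a counter automaton with non-empty language accepts a word whose length is Ackermannian in $n$.

The \emph{type} of a token in a round records its place, its level, whether it is old, and whether it survives. To \emph{code} a round from $q$ to $q'$, choose a finite set of \emph{instants} in $(0,1)$ that contains all its dates and phases. The code is the letter $(q,q')$, followed by one \emph{block} for each instant in increasing order. A block lists the types of the tokens with that phase, then the transitions fired at that date in their order, and then an end marker.

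\begin{lem}\label{lem:code}
The codes of all rounds form the language of a counter automaton that can be constructed in time elementary in $s$. It performs its test exactly at the ends of blocks.
\end{lem}
\begin{proof}
There is a counter for each combination of a type, a \emph{timing} (early, now or late) and a \emph{stage} (unborn, alive or dead). A unit in a counter stands for one token, and the timing says whether the current instant is before, at or after its phase. For level $k$, the three timings have \emph{nominal ages} $k-\frac12$, $k$ and $k+\frac12$. The tested counters are those with timing now.

The automaton reads $(q,q')$ and stores $q$ as the current state. It creates any number of early units, which are alive for old types and unborn for the other types. It then processes each block as follows.
\begin{enumerate}
\item On reading a type, it moves one unit of this type from early to now, keeping its stage.
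\item On reading a transition, it checks and updates the current state. For each arc $(p,I)$ it picks a counter with place $p$ and nominal age in $I$. The stage must be unborn for an output arc, and alive otherwise. It first subtracts one unit for every arc. It then puts these units back, as dead for input arcs and as alive for the others.
\item On reading the end marker, it moves units from now to late and performs the test.
\end{enumerate}
Finally it checks that the current state is $q'$. It may delete late units that are alive and of a surviving type, or dead and of a non-surviving type. It accepts if all counters are zero.

Every code is accepted, by letting one unit follow each token. Conversely, take an accepting run and follow its units individually, choosing arbitrarily whenever a counter is decremented. Assign increasing instants in $(0,1)$ to the blocks. Acceptance forces every unit to become late. The tests force it to have timing now in exactly one block, and it does so during all firings of that block. Let the instant of this block be its phase. Then its nominal age and its true age lie in the same intervals at every firing. The stages ensure that it is created, read and consumed in a legal order, consistently with its type. Subtracting before adding ensures that the arcs of one firing get distinct tokens. So the word is a code of a round.
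\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Describe a step $\gamma\to\delta$ by the two budgets of $\delta$ in unary, followed by a code of its round. The budgets of $\gamma$ are sums of non-negative contributions of the letters. In particular, $|\gamma|$ is at most $s+2$ times the length of the description.

For each $j$, a nondeterministic finite automaton of size elementary in $n_i$ can check on such a description that $\gamma_j\preceq\gamma$. It compares the states, and adds up the budgets of $\gamma$ until they reach those of $\gamma_j$. It chooses distinct blocks for the phases of $\gamma_j$, in increasing order. It matches the items of $\gamma_j$ with distinct occurrences of old types of the right place and level, within the chosen blocks, or anywhere for expired items. It checks that all unmatched old types belong to pools. This is correct because every increasing map between finite subsets of $(0,1)$ extends to a retiming. The condition $\gamma_j\preceq\delta$ is checked in the same way, using the items contributed by the surviving types.

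By determinization and Boolean operations, a finite automaton of elementary size checks that $\gamma\notin U$, that $\delta\in U$, and that $\gamma$ has at most $B$ items outside the pools. Take its product with the automaton of Lemma~\ref{lem:code}, modified to skip the budget letters. The product accepts exactly the descriptions of the steps in question. If there is one, Theorem~\ref{thm:gcl} gives one of Ackermannian length.
\end{proof}

\section{Encoding Queue Programs by Nets}\label{sec:queue}

A \emph{$d$-program} is a nondeterministic finite-state program with finitely many counters over $\N$ and finitely many queues of letters from $\N^d$. Initially the counters are zero and the queues are empty. An instruction does one of four things:
\begin{itemize}
\item it updates the counters according to a Presburger-definable relation;
\item it \emph{sends} the values of $d$ counters to the end of a queue;
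\item it \emph{receives} the first letter of a queue into $d$ counters;
\item it \emph{clears} a queue.
\end{itemize}
In a \emph{lossy} run, counters and entries of letters may decrease, and letters may vanish, between any two instructions. In a \emph{perfect} run this does not happen.

\begin{lem}\label{lem:sim}
From a $d$-program one can construct, in elementary time, a net with zero costs, one pool and dimension $d$ that has the following two properties. If the program has an accepting perfect run, then the net has a computation. If the net has a computation, then the program has an accepting lossy run.
\end{lem}
\begin{proof}
The net has a pool $p$ and clocks $z,x_1,\dots,x_k$. Its first transition, whose date we take to be $0$, puts one token of age $0$ in each clock. To \emph{reset} a clock is to replace its token by one of age $0$. The next $k$ transitions reset $x_1,\dots,x_k$ in turn. The $i$-th of them reads $z$, and also $x_{i-1}$ if $i>1$, at ages in $(0,1)$. This gives the clocks phases $0<\phi_1<\dots<\phi_k<1$, where the phase of a clock is the fractional part of its origin.

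Later states have self-loops that reset an $x_i$ of age $1$, and self-loops that replace a token of age $d$ in $z$ or in $p$ by one of age $0$. These loops preserve the phases of the $x_i$, and they preserve origins modulo $d$ in $z$ and $p$. For $\phi\in(0,1)$, the \emph{cell} at $\phi$ is the vector whose $j$-th entry, for $0\le j<d$, counts the tokens in $p$ with origin congruent to $j+\phi$ modulo $d$. The net has three operations.
\begin{itemize}
\item \emph{Increment or decrement entry $j$ of the cell at the phase of $x$.} Read $x$ at age $0$ and $z$ at an age in $(j,j+1)$, and create or consume a token of age $0$ in $p$.
\item \emph{Put $x$ on $x'$.} Reset $x$ while reading $x'$ at age $0$.
\item \emph{Advance $x$ towards a clock $x'$ of larger phase.} Read $x$ at age $0$ and enter a state that lacks the loops of $x$ and $x'$. Leave it by resetting $x$ while both clocks have ages in $(0,1)$. The new phase of $x$ lies strictly between its old phase and that of $x'$.
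\end{itemize}
In any computation the operations have exactly these effects. If all loops are fired when due, then, after suitable waiting, every operation other than a decrement of zero is possible, and an advance can reach any phase in its range.

Give each counter one clock as its head. Give each queue two consecutive clocks, a read head and then a write head. Follow each such group by a boundary clock that never moves. A read head advances towards its write head, and the other heads advance towards their boundary. Heads never move backwards, so different groups use disjoint sets of cells.

The value of a counter is entry $0$ of the cell under its head. Advancing the head sets it to zero. A Presburger relation is a finite union of sets $\{(b+Am,\,b'+A'm):m\in\N^l\}$ with non-negative vectors and matrices \cite{GS}, and this form is computable in elementary time. To execute the relation, choose one such set and zero a family of auxiliary counters. Using one loop for each column, subtract $b+Am$ from the program counters while adding $b'+A'm$ to the auxiliary ones. Then zero the program counters, and move units back to them in loops. The old values were at least $b+Am$, the new ones are at most $b'+A'm$, and equality is possible.

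A letter $a$ is stored as the cell $a+(1,0,\dots,0)$. The content of a queue is the sequence of non-zero cells strictly between its heads. To send, copy the $d$ counters to auxiliary ones, add $(1,0,\dots,0)$ under the write head, move units there from the copies, and advance the head. To receive, zero the $d$ counters, advance the read head, subtract $(1,0,\dots,0)$, and move units from that cell to the counters. To clear, put the read head on the write head and advance the latter. Skipped cells and unfinished loops amount to losses, and both can be avoided.
\end{proof}

\section{Large Numbers in Queue Programs}\label{sec:count}

We build a program that generates a large but bounded number, and another that accepts only larger numbers. Both work with words that denote ordinals.

\subsection{Ordinals as Words}
In this section the letters are the vectors in $\N^d$ and an extra letter $\top$. We identify $(a_1,\dots,a_d)$ with the ordinal $\omega^{d-1}a_1+\dots+a_d$, and $\top$ with $\omega^d$, and we compare letters \emph{as ordinals}. Let $\sqsubseteq$ be the resulting embedding order on words. Losses can only decrease letters and words in these orders.

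For $a\ne0$, define $\hat a$ by $1+\hat a=a$, and let $\theta_a=\omega^{\omega^{\hat a}}$. The ordinals below $\theta_a$ are closed under sums and products, and $\theta_b\theta_a=\theta_a$ for $0<b<a$. The value of a word is given by
\[
\val(\varepsilon)=0,\qquad \val(0u)=\val(u)+1,\qquad \val(au)=\theta_a\cdot\val(u)\quad(a\ne0).
\]
Thus $\val(\top^n0)=\omega^{\omega^{\omega^d}\cdot n}$. A word is \emph{pure} if every non-zero letter is immediately followed by a letter that is no larger.

For $x\in\N$ and a vector $a\ne0$, obtain $a[x]$ by decrementing the last non-zero entry and setting all later entries to $x+1$. Let $\top[x]=(x+1,\dots,x+1)$. Then $a[x]<a$, and every vector $e<a$ with entries at most $x+1$ satisfies $e\le a[x]$.

A non-empty pure word $u$ has the form $0u_1$, or the form $wa0u_1$ where $wa$ is a non-increasing word of non-zero letters. In the first case let $u[x]=u_1$. In the second let
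\[
u[x]=w\,a[x]^{x+1}\,0\,u_2,\qquad
u_2=\begin{cases}au_1&\text{if $u_1$ begins with a letter $\le a$,}\\ u_1&\text{otherwise.}\end{cases}
\]
The word $u[x]$ is pure, and it has no more letters $\top$ than $u$.

Call an ordinal $\beta'$ \emph{$x$-close} to $\beta$ if every $\xi<\beta$ with $\|\xi\|\le x$ satisfies $\xi\le\beta'$. This property persists when $\beta'$ grows or $x$ shrinks.

\begin{lem}\label{lem:words}\
\begin{enumerate}
\item If $u\sqsubseteq u'$ and $u'$ is pure, then $\val(u)\le\val(u')$.
\item Let $w,r,u$ be words, let $a\ne0$ be larger than all letters of $r$, and let $u'\in\{u,au\}$. Then $\val(wru')<\val(wa0u)$.
\item If $u$ is pure and non-empty, then $\val(u[x])$ is smaller than $\val(u)$ and $x$-close to it.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We first show that $\val(ar)>\val(r)$ whenever $ar$ is pure. This is clear for $a=0$. Otherwise $r=w0r'$, where the letters of $w$ are non-zero and at most $a$. Then $\val(r)=\mu\,\val(r')+\mu$ for some $\mu$ with $1\le\mu<\theta_a^\omega$. Since $\theta_a\mu>\mu$, left multiplication by $\theta_a$ increases this value strictly.

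Now use induction on $u'$. The empty case is trivial, so let $u'=ar$. If $u\sqsubseteq r$, we are done. Otherwise $u=br'$ with $b\le a$ and $r'\sqsubseteq r$. If $b=0$, then $\val(u)\le\val(r)+1\le\val(u')$. If $b\ne0$, then $\val(u)=\theta_b\val(r')\le\theta_a\val(r)$.

(2) Let $\delta=\theta_a\val(u)$. The set of ordinals below $\delta+\theta_a=\val(a0u)$ contains $\val(u')$ and is closed under successor. It is also closed under left multiplication by $\theta_b$ for $0<b<a$, since $\theta_b(\delta+\zeta)=\delta+\theta_b\zeta$. So it contains $\val(ru')$. Prefixing a letter preserves strict inequalities between values.

(3) The case $u=0u_1$ is clear. Let $u=wa0u_1$ and $b=a[x]$. The strict inequality is an instance of (2). Let $\mu=\omega^\beta$ be the product of the $\theta_e$ over the letters $e$ of $w$. All exponents in the normal form of $\beta$ are at least $\hat a$. In each case $\val(u_2)=\theta_a\val(u_1)$. With $\delta=\mu\theta_a\val(u_1)$ we therefore have
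\[
\val(u)=\delta+\mu\theta_a,\qquad \val(u[x])=\delta+\mu\kappa,
\]
where $\kappa=x+2$ if $b=0$, and $\kappa=\theta_b^{x+1}$ otherwise.

Let $\xi<\val(u)$ with $\|\xi\|\le x$. We may assume that $\xi=\delta+\zeta$ with $\mu\le\zeta<\mu\theta_a$. The leading term of $\zeta$ is $\omega^{\beta+\eta}k$ for some $\eta<\omega^{\hat a}$. No terms are merged or absorbed in $\delta+\zeta$ or in $\beta+\eta$, so $k\le x$ and $\|\eta\|\le x$. If $\eta=0$, then $\zeta<\mu(x+1)\le\mu\kappa$. Otherwise the leading term of $\eta$ is $\omega^{\hat e}k'$, where $k'\le x$ and $e<a$ is a non-zero vector with entries at most $x+1$. Then $e\le b$, so $\eta<\omega^{\hat b}(x+1)$, and again $\zeta<\mu\kappa$.
\end{proof}

\begin{lem}\label{lem:slow}
Let $\|\alpha\|\le n$, $\alpha\le\beta_0$ and $\beta_m=0$. If $\beta_{j+1}$ is $(n+j)$-close to $\beta_j$ for all $j<m$, then $H^\alpha(n)\le n+m$.
\end{lem}
\begin{proof}
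Use induction on $m$. The claim is trivial for $\alpha=0$. Otherwise $m\ge1$, and (H3) gives $\alpha'<\alpha$ with $\|\alpha'\|\le n$ and $H^\alpha(n)=H^{\alpha'}(n+1)$. By closeness $\alpha'\le\beta_1$, so the induction hypothesis applies to $\alpha'$ and $n+1$.
\end{proof}

\subsection{A Generator and a Checker}

\begin{lem}\label{lem:progs}
For $n\ge d\ge1$ one can construct, in time elementary in $n$, two $d$-programs with a distinguished counter $x$ that have the following properties.
\begin{enumerate}
\item The \emph{generator} has a perfect run ending with $x\ge G_d(n)$. Each of its lossy runs ends with $x\le G_d(h(n))$, where $h$ is an Ackermannian function independent of $d$.
\item The \emph{checker} has an accepting perfect run for some initial value of $x$. If it has an accepting lossy run, then the initial value of $x$ is at least $G_d(n)$.
\end{enumerate}
\end{lem}
\begin{proof}
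A \emph{file} holds a word with at most $n$ letters $\top$. It consists of $n+1$ queues. Writing or reading $\top$ means passing to the next queue, and the control records how many of these letters have been written and read. A variable holding a letter consists of $d$ counters and a control bit for $\top$. Both programs work in \emph{passes} over two files, whose roles alternate. A pass clears one file and writes to it while reading from the other. To \emph{copy} is to read letters and write them, one at a time, stopping at any point.

Each writing step begins with a single Presburger instruction. This instruction performs all tests attached to the step and places the letters, at most three, in buffers from which they are then sent. Their values at that instruction are the \emph{intended} letters. The same instruction checks the purity condition. For this purpose a variable keeps the last letter written, and the control records whether it was intended to be $0$. If it was not, the next letter must be at most the variable. Losses only make this test stricter. A pass may end only if it wrote nothing or its last intended letter was $0$.

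Consequently, even in a lossy run, the word $u$ intended in a pass is pure, and whatever the next pass reads is $\sqsubseteq u$.

\medskip\noindent\emph{The generator.}
It sets $x:=n$ and writes $\top^n0$. It then makes any number of passes of the following two kinds, incrementing $x$ after each.
\begin{itemize}
\item Read one letter, and then copy.
\item Copy. Read a letter $a\ne0$ and one further letter. Write at most $x+2$ vectors that are smaller than $a$ and have entries at most $x+1$. Optionally write $a$. Copy.
\end{itemize}
A perfect run can produce $u_0=\top^n0$ and $u_{j+1}=u_j[n+j]$. By Lemma~\ref{lem:words}(3), it reaches $u_m=\varepsilon$ for some $m$. By Lemma~\ref{lem:slow}, it then has $x=n+m\ge G_d(n)$.

Consider a lossy pass of the second kind, and let $a$ be the value of that letter when it was tested to be non-zero. The intended word has the form $wru'$ of Lemma~\ref{lem:words}(2), where a decayed copy of $a$ is counted as part of $r$. The word $wa0u$ embeds in the previous intended word. By parts (1) and (2) of that lemma, the value of the intended word strictly decreases. The same holds for a pass of the first kind that writes $u$, since $0u$ embeds in the previous word.

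After $i$ passes, $x+2$ and the length and entries of the intended word are at most $2^i(n+2)$. Since $d\le n$, so is the norm of its value. Lemma~\ref{lem:ord} bounds $x$ by $F_{\omega^{\omega^d}\cdot n}(h(n))$ for a fixed Ackermannian $h$. By (H2), this is at most $G_d(h(n))$.

\medskip\noindent\emph{The checker.}
It starts with the empty word and makes passes of the following two kinds, decrementing $x$ before each.
\begin{itemize}
\item Write $0$, and then copy.
\item Copy, testing that each intended letter is non-zero. Guess a vector $b$ and set $i:=0$. Read some letters, testing that each is at least $b$ and incrementing $i$ each time. Read one further letter, and optionally another letter $e$. Then, in one writing step, guess $a\ne0$, test $i\ge x+1$ and $b\ge a[x]$, and write
\[
a0\quad\text{if $e$ was not read or $e=a$},\qquad\qquad a0e\quad\text{if $e>a$}.
\]
(The step is blocked if $e<a$.) If $e$ was read, copy.
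\end{itemize}
It accepts after reading $\top^n0$ and testing $x\ge n$. From $x=n+m$ it has a perfect accepting run through $u_m,\dots,u_0$.

Let $u$ be the word intended in a lossy pass. We claim that $u[x]$ embeds in the previous intended word. This is clear for the first kind. For the second kind, take all variables at the step that writes $a$. At least $i\ge x+1$ letters have been tested, each against a value no smaller than the present $b\ge a[x]$. The next letter read is at least $0$. If $e$ was not read, then $u_2$ is empty. Otherwise $u_2$ embeds in $e$ followed by the letters copied after it. This proves the claim. By Lemma~\ref{lem:words}(1) and (3), the value of the previous word is $x$-close to $\val(u)$.

Now take an accepting lossy run with $k$ passes. List the values of its intended words backwards as $\beta_0,\dots,\beta_k=0$. Then $\beta_0\ge\val(\top^n0)$ by Lemma~\ref{lem:words}(1). During the pass that produces $\beta_j$ we have $x\ge n+j$, because $j$ decrements and the final test are still to come. Lemma~\ref{lem:slow} gives $G_d(n)\le n+k$, and the initial value of $x$ is at least $n+k$.
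\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
We construct a $d$-program in three parts. First it runs the generator for $n$ and keeps the result in a counter $y$.

Second, it repeats the following any number of times. It simulates $M$ from zero counters, taking a unit from $y$ at each increment and returning one at each decrement. When $M$ halts, it moves the contents of the counters of $M$ back to $y$ and increments a counter $z$.

Third, it decrements $z$ and runs the checker for $h(n)$ on $z$.

If $M$ halts, there is an accepting perfect run. The generator supplies $y\ge G_d(n)$, and $z$ can be given any value.

Conversely, take an accepting lossy run. By Lemma~\ref{lem:progs}, the second part starts with $y\le G_d(h(n))$ and has more than $G_d(h(n))$ repetitions. The sum of $y$ and the counters of $M$ never increases, and it drops at every loss in these counters. So some repetition has no such loss, and it is a halting computation of $M$. Lemma~\ref{lem:sim} turns the program into the required net.
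\end{proof}

\section{Decidability for Negative Costs under a Deadline}\label{sec:neg}

We now allow $\Cost:P\cup T\to\mathbb Z$, for which Cost-Threshold is undecidable \cite{AM}. For $D\in\N$, given in binary, let $\Opt_D$ be the infimum of the costs of the computations with $\tau_n-\tau_1\le D$.

\begin{thm}\label{thm:deadline}
For arbitrary integer costs, $\Opt_D$ lies in $\mathbb Z\cup\{-\infty,\infty\}$ and is computable. Deciding whether $\Opt_D\le v$ is $\FF_\omega$-complete.
\end{thm}
\begin{proof}
The reduction for dimension $0$ in Section~\ref{sec:lower} works with $D=1$, which gives hardness.

For the upper bound, add a new first transition that creates a token of age $0$ in a new place of cost zero. Add a new last transition that consumes it at an age in $[0,D]$. Both transitions cost zero. Then $\Opt_D$ is the value $\Opt$ of the new net, which is the infimum of the costs of its chains by Theorem~\ref{thm:chain}. A generic computation of this net is cut into at most $R=D+1$ rounds, and into exactly $R$ if we put empty rounds in front.

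We run $R$ copies of the automaton of Lemma~\ref{lem:code}, with disjoint counters and guessed inputs. Their first letters are $(q_0,q_1),\dots,(q_{R-1},q_R)$, where $q_0=\qi$ and $q_R=\qf$. The first copy may read no old type. The copies process one block each, in the order $1,\dots,R$. They then perform their tests jointly and continue with the next block.

For $i<R$ we add link counters $(i,p,k)$, which also take part in the joint test. When copy $i$ reads a surviving type with place $p$ and level $k$, it increments $(i,p,\min(k+1,c_p+1))$. When copy $i+1$ reads an old type with place $p$ and level $k$, it decrements $(i,p,k)$. Two outputs $y_+$ and $y_-$ collect the absolute values of the positive and the negative terms of the cost. The result is a counter automaton of elementary size.

Given an accepting run, use the same instants for all copies. The link counters make each target equal to the next source, so we obtain a chain of cost $y_+-y_-$. Conversely, the tokens of a generic computation keep their phases from round to round. Coding all its rounds over a common set of instants therefore gives an accepting run. Hence
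\[
\Opt_D=\inf\{y_+-y_-:(y_+,y_-)\in X\},
\]
where $X$ is the set of output vectors.

To decide the threshold, let the automaton finish as follows. It adds $v$ to $y_-$, or $-v$ to $y_+$ if $v<0$. It then decrements both counters together, then decrements $y_-$ alone, and accepts if both are zero. This is an emptiness problem, which is in $\FF_\omega$ by Theorem~\ref{thm:gcl}.

To compute the value, find the pairs $(b,\Pi)$ of Theorem~\ref{thm:gcl}. If there are none, the value is $\infty$. If $y_+-y_-$ is negative on some period, then it is negative on a combination $w$ that weights this period heavily enough, and the value is $-\infty$. Otherwise the value is finite, and it is at least the minimum of $y_+-y_-$ over the bases. We find it by testing thresholds upwards from there.
\end{proof}

\section{Conclusion and Extensions}

Optimal costs in PTPN have the same worst-case complexity as control-state reachability without prices. For a given threshold, the level in the fast-growing hierarchy is determined by the pools alone. Under a deadline, the pools no longer affect it, and neither do the signs of the prices.

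The proof of Theorem~\ref{thm:main}(1) also provides near-optimal schedules. Whenever $\Opt$ is finite, it yields a single sequence of at most $F_{\www}(s+O(1))$ firings whose timings come arbitrarily close to this value.

Parts (2) and (3) of Theorem~\ref{thm:main} do not extend to computing $\Opt$. Give every place cost $1$ in the nets of Lemma~\ref{lem:hard}. They then have dimension $0$, and deciding whether $\Opt$ is finite remains $\FF_{\www}$-hard.

\end{document}
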